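\documentclass[12pt,a4paper]{article}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\bu}{\mathbf u}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Shallow Networks and Uniform Approximation\\ on the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which functions are uniform limits, on all of $\R^n$, of sigmoidal neural networks with one hidden layer. They are exactly the functions that satisfy a four-point condition at infinity. This settles the case that was missing from the classification of such closures by activation and depth. We also identify the closure for one hidden layer and every continuous nonpolynomial activation with polynomial asymptotes, including the rectified linear unit.

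The proof gives an exact formula, with finitely many unknowns, for the distance from a sigmoidal network of any depth to the shallow networks. For example, the best uniform error for one output of the softmax function with $m$ classes is $(m-2)/(2m-2)$, however many neurons are used.
\end{abstract}

\section{Introduction}

A shallow network with continuous activation $\varphi:\R\to\R$ is a function
\[
x\mapsto c+\sum_{i=1}^k c_i\,\varphi(a_i\cdot x+b_i)\qquad(x\in\R^n).
\]
These functions form a vector space $S_\varphi$. On a compact set they approximate every continuous function. Cybenko \cite{Cy} proved this for sigmoidal $\varphi$, and Leshno, Lin, Pinkus and Schocken \cite{LLPS} for all nonpolynomial $\varphi$. Here \emph{sigmoidal} means that $\varphi$ has finite and different limits at $\pm\infty$.

If the error has to be small for all inputs at once, universality fails. One then wants to know the space
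\[
\overline{S_\varphi}:=\Big\{f:\R^n\to\R\ \Big|\ \inf_{s\in S_\varphi}\|f-s\|_\infty=0\Big\}.
\]
This question goes back to Ito \cite{Ito}, who showed for a wide class of sigmoids that $\overline{S_\varphi}$ contains $C_0(\R^n)$.

The closest earlier work is that of van Nuland \cite{vN24}. He extended this inclusion to nonpolynomial activations with polynomial asymptotes, and he computed the closures for bounded activations of this kind in two cases. If the two limits of $\varphi$ agree, networks of any depth give the real part of the commutative resolvent algebra of \cite{vN19}. If $\varphi$ is sigmoidal, networks with at least two hidden layers give the closed algebra generated by the ridge functions
\begin{equation}\label{eq:ridge}
x\mapsto g(a\cdot x),\qquad a\in\R^n,\quad g\in C(\Rb),\quad \Rb:=[-\infty,\infty].
\end{equation}
The remaining case is the classical one: a sigmoid and one hidden layer. For $n\ge2$ its closure is known to be strictly smaller than this algebra, so the Stone--Weierstrass theorem does not describe it. To our knowledge no description has been given.

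This paper gives one. Consider four sequences $x_k,y_k,x_k',y_k'$ in $\R^n$ along which every linear form has a limit in $\Rb$. Suppose that for each $a\in\R^n$ the pairs
\begin{equation}\label{eq:pairs}
(\lim a\cdot x_k,\ \lim a\cdot y_k)\quad\text{and}\quad(\lim a\cdot x_k',\ \lim a\cdot y_k')
\end{equation}
agree up to order, where the order may depend on $a$. Every function $f$ of the form \eqref{eq:ridge} then satisfies
\begin{equation}\label{eq:four}
f(x_k)+f(y_k)-f(x_k')-f(y_k')\longrightarrow0.
\end{equation}
We prove that there is no other obstruction. \emph{For sigmoidal $\varphi$, a function $f:\R^n\to\R$ lies in $\overline{S_\varphi}$ if and only if it satisfies \eqref{eq:four} for all such sequences} (Theorems \ref{thm:main} and \ref{thm:act}). Four points suffice in every dimension, and no regularity of $f$ is assumed.

The argument is quantitative. For a sigmoidal network $f$ of any depth, Theorem \ref{thm:dist} computes $\dist(f,S_\varphi)$ by a convex minimization in finitely many variables. The variables are attached to the hyperplane arrangement of the first layer of $f$, although the approximating networks may use any number of other directions. One consequence is that every continuous distribution function on $\R^n$ has distance exactly $(n-1)/(2n)$ from the shallow networks.

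Several of our tools are known. The use of annihilating measures follows Cybenko \cite{Cy}. Finite configurations that annihilate ridge functions are standard when the directions are fixed \cite{Pi}, and obstructions at infinity for threshold networks appear in \cite{BKP}. Our compactification of $\R^n$ is the astral space of Dud\'ik, Schapire and Telgarsky \cite{DST}. Separating the contributions of different subspaces by means of generic directions is a technique of \cite[Section 2.1]{vN19}. The new steps are a conservation law for annihilating measures (Proposition \ref{prop:flow}) and its combination with the four-point condition.

Section \ref{sec:inf} introduces the compactification and solves the four-point equation on it. Section \ref{sec:meas} studies annihilating measures. The distance formula and the characterization are proved in Section \ref{sec:main}. Section \ref{sec:act} treats general activations, and Section \ref{sec:ex} computes examples.

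\section{Ridge Functions at Infinity}\label{sec:inf}

All functions are real valued, and distances are taken in the supremum norm. We first work with a space that does not refer to an activation. Theorem \ref{thm:act} will identify it with $\overline{S_\varphi}$ for every sigmoidal $\varphi$.

\begin{defn}
We denote by $\cN$ the closed linear span of the functions \eqref{eq:ridge}, and by $\cA$ the closed algebra that they generate.
\end{defn}

\subsection{The compactification}

Identify $x\in\R^n$ with the function $a\mapsto a\cdot x$. Let $X$ be the closure of $\R^n$ in the space of all functions $\R^n\to\Rb$, with the topology of pointwise convergence. This is a compact Hausdorff space. A sequence in $\R^n$ converges in $X$ exactly when every linear form has a limit along it.

For a list $\bu=(u_1,\dots,u_r)$ of vectors, with $r\ge0$, and for $\theta\in X$, put
\[
(\bu;\theta)(a):=\begin{cases}\sgn(a\cdot u_i)\,\infty&\text{if $i$ is the first index with }a\cdot u_i\ne0,\\ \theta(a)&\text{if there is no such index.}\end{cases}
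\]
The following description of $X$ is essentially contained in \cite{DST}. We include a proof.

\begin{lem}\label{lem:X}
\begin{enumerate}
\item[(i)] Let $L\subseteq\R^n$ be a subspace, and let $X_L$ be the set of $\xi\in X$ that are finite on $L$. For $\xi\in X_L$ there is a unique $w=w_L(\xi)\in L$ with $\xi(a)=a\cdot w$ on $L$. For $\xi\notin X_L$ there is a unique unit vector $u=u_L(\xi)\in L$ with
\[
\xi(a)=\sgn(a\cdot u)\,\infty\qquad(a\in L,\ a\cdot u\neq0).
\]
The set $X_L$ is open, and $w_L$ and $u_L$ are continuous on their domains.
\item[(ii)] The points of $X$ are precisely the $(\bu;w)$ with $w\in\R^n$. In particular $(\bu;\theta)\in X$ for all $\theta\in X$.
\item[(iii)] Each point of $X$ has a countable neighborhood basis.
\end{enumerate}
\end{lem}

\begin{proof}
Being a limit of linear forms, $\xi\in X$ is homogeneous, and $\xi(a+b)=\xi(a)+\xi(b)$ unless the right side is $\infty-\infty$.

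(i) If $\xi$ is finite on a basis of $L$, it is therefore linear on $L$. This proves the claims about $X_L$ and $w_L$. Otherwise $\{a\in L\mid\xi(a)>-\infty\}$ is a convex cone different from $L$. It lies in a half-space $\{a\cdot u\ge0\}$ with $u\in L$ a unit vector, and $u$ has the stated property. Two different unit vectors $u,u'$ cannot both have it, as $a=u-u'$ shows. Now let $\xi_\beta\to\xi$ in $X\setminus X_L$, and let $u$ be a cluster point of $u_L(\xi_\beta)$. Then $\xi(a)=\infty$ for all $a\in L$ with $a\cdot u>0$. Hence $u=u_L(\xi)$, which proves continuity.

(ii) Apply (i) to $L_0=\R^n$ to obtain $u_1$, then to $L_1=L_0\cap u_1^\perp$ to obtain $u_2$, and so on, until $\xi$ is finite on $L_r$. This gives $\xi=(\bu;w)$. Conversely, $(\bu;w)$ is the limit of $t^ru_1+\dots+tu_r+w$ as $t\to\infty$.

(iii) With $\xi$ and $L_i$ as in (ii), choose a countable set $C$ such that $C\cap L_i$ is dense in $L_i$ for each $i$. Let $\eta\in X$ agree with $\xi$ on $C$. Each point of $\{a\in L_{i-1}\mid a\cdot u_i>0\}$ is a convex combination of points of $C$ in that set, so $\eta=\infty$ there. Also $\eta=\xi$ on $L_r$, by linearity. Thus $\eta=\xi$. So $\{\xi\}$ is a $G_\delta$ set, and in a compact Hausdorff space this implies (iii).
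\end{proof}

\begin{prop}\label{prop:A}
Restriction to $\R^n$ is an isometric isomorphism $C(X)\to\cA$. A function $f:\R^n\to\R$ belongs to $\cA$ if and only if $f(x_k)$ converges in $\R$ for every sequence $x_k\in\R^n$ that converges in $X$.
\end{prop}

\begin{proof}
The functions $\xi\mapsto g(\xi(a))$ separate the points of $X$ and include the constants. The first claim and the necessity in the second follow from the Stone--Weierstrass theorem.

Suppose that $f$ has the sequential property. Interleaving two sequences shows that $\lim f(x_k)$ depends only on $\lim x_k$. By Lemma \ref{lem:X}(iii), the limit of $f(x)$ as $x\to\xi$ within $\R^n$ exists for every $\xi\in X$. Since $\R^n$ is dense, these limits define a continuous extension of $f$.
\end{proof}

From now on we identify $\cA$ with $C(X)$.

\subsection{The four-point condition}

The next two notions apply to arbitrary functions on $X$. Discontinuous ones will be useful in Section \ref{sec:ex}.

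\begin{defn}
A function $h:X\to\R$ satisfies the \textbf{four-point condition} if
\[
h(\xi)+h(\eta)=h(\xi')+h(\eta')
\]
whenever, for every $a$, the pairs $(\xi(a),\eta(a))$ and $(\xi'(a),\eta'(a))$ agree up to order.

We call $h$ \textbf{split} if there are real functions $d(V,u)$ and $e(V,w)$ of a subspace and a vector, with $d(V,-u)=-d(V,u)$, such that
\begin{equation}\label{eq:split}
h(u_1,\dots,u_r;w)=\sum_{i=1}^r d(V_{i-1},u_i)+e(V_r,w)
\end{equation}
for all lists and all $w\in\R^n$. Here $V_i:=\spn(u_1,\dots,u_i)$.
\end{defn}

\begin{lem}\label{lem:split}
A function that satisfies the four-point condition is split. In particular, every element of $\cN$ is split.
\end{lem}

\begin{proof}
Let $\bu$ and $\bu'$ be lists with the same span $V$. Distinguishing the cases $a\perp V$ and $a\not\perp V$, we see that the four-point condition gives
\begin{align}
h(\bu;\theta)+h(\bu';\theta')&=h(\bu;\theta')+h(\bu';\theta),\label{eq:R1}\\
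h(\bu;\theta)+h(-\bu;\theta)&=h(\bu';\theta)+h(-\bu';\theta),\label{eq:R2}
\end{align}
for all $\theta,\theta'\in X$. For a vector $v$, consider
\[
\tfrac12\big(h(\bu,v;\theta)-h(\bu,-v;\theta)\big).
\]
By \eqref{eq:R1} for the lists $(\bu,v)$ and $(\bu,-v)$, this number does not depend on $\theta$. By \eqref{eq:R1} for the points $(v;\theta)$ and $(-v;\theta)$, it depends on $\bu$ only through $V$. Call it $d(V,v)$; it is odd in $v$. Changing the signs of $u_1,\dots,u_r$ one at a time, we obtain
\[
\tfrac12\big(h(\bu;w)-h(-\bu;w)\big)=\sum_{i=1}^r d(V_{i-1},u_i).
\]
By \eqref{eq:R2}, the number $e(V,w):=\frac12\big(h(\bu;w)+h(-\bu;w)\big)$ is well defined. Adding the two gives \eqref{eq:split}.

The four-point condition holds for ridge functions and is preserved by sums and limits. This proves the last claim.
\end{proof}

\section{Annihilating Measures}\label{sec:meas}

Throughout this section, $\mu$ is a finite signed regular Borel measure on $X$ that annihilates $\cN$. Equivalently, its image under $\xi\mapsto\xi(a)$ is the zero measure on $\Rb$, for every $a$.

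\subsection{One subspace}

We need the classical fact that the hemispherical transform is injective on odd measures (see \cite{Ru}). Here is a short proof of the version that we use.

\begin{lem}\label{lem:hemi}
Let $\nu$ be a finite signed measure on the unit sphere of a Euclidean space $L$. If $\int\sgn(a\cdot u)\,d\nu(u)=0$ for almost every $a\in L$, then $\nu$ is invariant under $u\mapsto-u$.
\end{lem}

\begin{proof}
Put $H_k(a):=\int\sgn(a\cdot u)(a\cdot u)^{2k}\,d\nu(u)$. For $k\ge1$ we have $\Delta H_k=2k(2k-1)H_{k-1}$ in the sense of distributions. If $H_{k-1}=0$ almost everywhere, then $H_k$ is harmonic, hence smooth. As it is positively homogeneous of degree $2k$, it is an even polynomial. It is also odd, so it vanishes. By induction $H_k=0$ for all $k\geq 1$.

Approximating $s\mapsto\sin\sqrt s$ on $[0,|a|^2]$ by polynomials without constant term, we get $\int\sin(a\cdot u)\,d\nu(u)=0$ for all $a$. So the odd part of $\nu$ has zero Fourier transform.
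\end{proof}

\begin{lem}\label{lem:one}
Let $L\subseteq\R^n$ be a subspace. The image $\rho$ of $\mu|_{X_L}$ under $w_L$ is zero. The image $\nu$ of $\mu|_{X\setminus X_L}$ under $u_L$ is invariant under $u\mapsto-u$.
\end{lem}

\begin{proof}
For $L=\{0\}$ the claim is $\mu(X)=0$, which holds because $1\in\cN$. Let $L\ne\{0\}$. By Fubini's theorem, for almost every $a\in L$ the set $\{\xi\notin X_L\mid a\cdot u_L(\xi)=0\}$ is $|\mu|$-null.

For such $a$, the image of $\mu$ under $\xi\mapsto\xi(a)$ has three parts. On $\R$ it is the image of $\rho$ under $w\mapsto a\cdot w$. At $+\infty$ it has mass $\nu\{a\cdot u>0\}$, and at $-\infty$ it has mass $\nu\{a\cdot u<0\}$. All three vanish. Hence the Fourier transform of $\rho$ vanishes almost everywhere, so $\rho=0$. Lemma \ref{lem:hemi} applies to $\nu$.
\end{proof}

\subsection{A finite arrangement}\label{sec:arr}

Fix a finite set $A$ that spans $\R^n$. A \emph{flat} is the span of a subset of $A$. We make the flats into the vertices of a finite directed graph.

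\begin{defn}
An \textbf{arrow} is a pair $\alpha=(L,s)$, where $L$ is a flat and $s=(\sgn(a\cdot u))_{a\in A\cap L}$ is the sign vector of some unit vector $u\in L$. It leads from $L$ to
\[
L':=\spn\{a\in A\cap L\mid s(a)=0\}.
\]
Its opposite $-\alpha:=(L,-s)$ also leads from $L$ to $L'$. A \textbf{path} is a possibly empty sequence of consecutive arrows that starts at $\R^n$. We write $\Gamma_L$ for the set of paths that end at $L$.
\end{defn}

Since $A\cap L$ spans $L$, we have $s\ne0$. Since $L'\perp u$, we have $L'\subsetneq L$ and
\[
A\cap L'=\{a\in A\cap L\mid s(a)=0\}.
\]
Each $\Gamma_L$ is finite. It is nonempty: for $L\neq\R^n$, a generic unit vector in $L^\perp$ defines an arrow from $\R^n$ to $L$.

For $\gamma\in\Gamma_L$ and $w\in L$ we define $y(\gamma,w)\in\Rb{}^A$. Its coordinate at $a\in A\cap L$ is $a\cdot w$. For $a\in A\setminus L$ there is exactly one arrow $(M,s)$ of $\gamma$ with $a\in M$ and $s(a)\ne0$, and the coordinate at $a$ is $s(a)\infty$.

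Every $\xi\in X$ determines a path $\gamma(\xi)$. Start at $\R^n$. At a flat $L$, stop if $\xi\in X_L$, and otherwise follow the arrow given by $u_L(\xi)$. Let $L(\xi)$ be the last flat, and put $w(\xi):=w_{L(\xi)}(\xi)$. By Lemma \ref{lem:X}(i), these data are Borel functions of $\xi$, and
\begin{equation}\label{eq:values}
(\xi(a))_{a\in A}=y(\gamma(\xi),w(\xi)).
\end{equation}

\begin{prop}\label{prop:flow}
For an arrow $\alpha$, let $F(\alpha):=\mu\{\xi\mid\alpha\in\gamma(\xi)\}$. For a flat $L$, let $\rho_L$ be the image under $\xi\mapsto w(\xi)$ of the restriction of $\mu$ to $\{L(\xi)=L\}$. Then
\[
F(\alpha)=F(-\alpha)\qquad\text{and}\qquad\rho_L=0.
\]
\end{prop}

\begin{proof}
Fix a flat $L$, with orthogonal projection $P_L$. For $\xi\in X$, let $M$ be the last flat on $\gamma(\xi)$ that contains $L$. There are two cases.

If the path ends at $M$, then $\xi\in X_L$ and $w_L(\xi)=P_Lw(\xi)$.

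Otherwise the path leaves $M$ by an arrow $(M,s')$ whose target does not contain $L$. This is the only arrow of the path that starts at a flat containing $L$ and whose sign vector is nonzero on $A\cap L$. In this case $\xi\notin X_L$, and $u_L(\xi)$ is a positive multiple of $P_Lu_M(\xi)$. So the sign vector of $u_L(\xi)$ is $s'|_{A\cap L}$.

Lemma \ref{lem:one} now says that
\[
\sum_{M\supseteq L}(P_L)_*\rho_M=0
\]
and that, for every arrow $(L,s)$,
\[
\sum_{\substack{(M,s'):\ M\supseteq L\\ s'|_{A\cap L}=s}}\big(F(M,s')-F(M,-s')\big)=0.
\]
The terms with $M=L$ are $\rho_L$ and $F(L,s)-F(L,-s)$. Both claims follow by downward induction on $\dim L$.
\end{proof}

\section{The Closure of the Shallow Networks}\label{sec:main}

We first consider functions that depend on finitely many linear forms,
\begin{equation}\label{eq:finite}
f(x)=\Phi\big((a\cdot x)_{a\in A}\big),\qquad\Phi\in C(\Rb{}^A),
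\end{equation}
with $A$ as in Section \ref{sec:arr}. As $A$ varies, they form a dense subalgebra of $\cA$. A sigmoidal network of any depth is of this form, for any spanning $A$ that contains the weight vectors of its first layer.

An \emph{odd weight} is a real function $D$ on the arrows with $D(-\alpha)=-D(\alpha)$. For a path we put $D(\gamma):=\sum_{\alpha\in\gamma}D(\alpha)$. We write $\osc$ for the maximum minus the minimum.

\begin{thm}\label{thm:dist}
For every $f\in\cA$,
\begin{equation}\label{eq:distsplit}
\dist(f,\cN)=\inf_{h\ \mathrm{split}}\ \sup_X|f-h|.
\end{equation}
If $f$ is given by \eqref{eq:finite}, then moreover
\begin{equation}\label{eq:distformula}
\dist(f,\cN)=\frac12\,\inf_D\ \sup_{L,\ w\in L}\ \osc_{\gamma\in\Gamma_L}\Big(\Phi(y(\gamma,w))-D(\gamma)\Big),
\end{equation}
where $D$ runs over the odd weights and $L$ over the flats.
\end{thm}

\begin{proof}
Both sides of \eqref{eq:distsplit} are $1$-Lipschitz in $f$, so we may assume \eqref{eq:finite}. Let $\delta_1$ and $\delta_2$ be the right sides of \eqref{eq:distsplit} and \eqref{eq:distformula}. Lemma \ref{lem:split} gives $\delta_1\le\dist(f,\cN)$. We will show that $\dist(f,\cN)\le\delta_2\le\delta_1$.

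For the first inequality, fix an odd weight $D$, and let $\delta$ be half of the supremum in \eqref{eq:distformula}. Let $m_L(w)$ be the mean of the largest and the smallest of the numbers $\Phi(y(\gamma,w))-D(\gamma)$ with $\gamma\in\Gamma_L$. This is a bounded continuous function of $w\in L$. Define a bounded Borel function on $X$ by
\[
k(\xi):=D(\gamma(\xi))+m_{L(\xi)}(w(\xi)).
\]
By \eqref{eq:values} we have $|f-k|\le\delta$. If $\mu$ annihilates $\cN$, then Proposition \ref{prop:flow} gives
\[
\int k\,d\mu=\sum_\alpha D(\alpha)F(\alpha)+\sum_L\int m_L\,d\rho_L=0.
\]
Thus $|\int f\,d\mu|\le\delta\|\mu\|$ for all such $\mu$. By the Hahn--Banach and Riesz theorems, $\dist(f,\cN)\le\delta$.

For the second inequality, let $h$ be split, with functions $d$ and $e$. For each arrow $\alpha=(M,s)$, with target $M'$, choose a basis $\bu_\alpha=(v_1,\dots,v_l)$ of $M\cap(M')^\perp$ such that $v_1$ has sign vector $s$. Make these choices so that $\bu_{-\alpha}=-\bu_\alpha$. Then
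\[
D(\alpha):=\sum_{j=1}^l d\big(M^\perp+\spn(v_1,\dots,v_{j-1}),\,v_j\big)
\]
is an odd weight. For $\gamma\in\Gamma_L$, let $\bu_\gamma$ be the concatenation of the lists $\bu_\alpha$ along $\gamma$. The part of this list that precedes an arrow $(M,s)$ spans $M^\perp$, and the whole list spans $L^\perp$. So for $w\in L$ the point $(\bu_\gamma;w)$ takes the values $y(\gamma,w)$ on $A$. Together with \eqref{eq:split}, this gives
\[
(f-h)(\bu_\gamma;w)=\Phi(y(\gamma,w))-D(\gamma)-e(L^\perp,w).
\]
The last term does not depend on $\gamma\in\Gamma_L$. Hence every oscillation in \eqref{eq:distformula}, for this $D$, is at most $2\sup_X|f-h|$. Therefore $\delta_2\le\delta_1$.
\end{proof}

The characterization announced in the introduction follows.

\begin{thm}\label{thm:main}
For a function $f:\R^n\to\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f\in\cN$.
\item[(ii)] The convergence \eqref{eq:four} holds for all sequences $x_k,y_k,x_k',y_k'$ in $\R^n$ such that, for every $a$, the pairs \eqref{eq:pairs} exist in $\Rb{}^2$ and agree up to order.
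\item[(iii)] $f$ has a continuous extension to $X$, and this extension is split.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (ii) holds for ridge functions and is preserved by sums and uniform limits. So (i) implies (ii).

Assume (ii), and let $z_k\in\R^n$ converge in $X$. Take $y_k=y_k'=0$, and let $x_k$ and $x_k'$ be any two subsequences of $z_k$. Then $f(x_k)-f(x_k')\to0$, so $f(z_k)$ is a Cauchy sequence. By Proposition \ref{prop:A}, $f$ extends continuously to $X$. Every point of $X$ is the limit of a sequence in $\R^n$, so the extension satisfies the four-point condition. Lemma \ref{lem:split} gives (iii).

Finally, (iii) and \eqref{eq:distsplit} give $\dist(f,\cN)=0$.
\end{proof}

\section{Activation Functions}\label{sec:act}

We now return to networks. Let $\varphi$ be continuous and not a polynomial. Assume that it has polynomial asymptotes, which means that there are polynomials $p$ and $q$ with
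\begin{equation}\label{eq:asym}
\varphi(t)-p(t)-\sgn(t)\,q(t)\to0\qquad(|t|\to\infty).
\end{equation}
The two asymptotes differ exactly when $q\ne0$. Let $Z_\varphi$ be the linear span of the constants, the polynomials on $\R^n$ of degree at most $\deg p$, and the functions
\[
x\mapsto\sgn(a\cdot x)(a\cdot x)^j\qquad(a\in\R^n,\ 1\le j\le\deg q).
\]
Let $\cN_0$ be the closed span of the constants and the functions $g(a\cdot x)$ with $g\in C_0(\R)$. By \cite{vN24}, this is the real part of the commutative resolvent algebra, though we will not need that fact.

\begin{thm}\label{thm:act}
We have
\[
\overline{S_\varphi}=\begin{cases}Z_\varphi+\cN&\text{if }q\ne0,\\ Z_\varphi+\cN_0&\text{if }q=0.\end{cases}
\]
In particular $\overline{S_\varphi}=\cN$ for every sigmoidal $\varphi$. If $q\neq0$, then $\dist(f,S_\varphi)=\dist(f,\cN)$ for every bounded $f$.
\end{thm}

\begin{proof}
Let $T$ be the span of the constants and the functions $t\mapsto\varphi(\lambda t+b)$ on $\R$, and let $\overline T$ be its uniform closure.

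First, $C_0(\R)\subseteq\overline T$. This is known \cite{vN24}, and the Fourier argument of \cite{Ho} proves it as follows. Finite differences of $\varphi$ of a fixed large order lie in $T\cap C_0(\R)$. Since $\varphi$ is not a polynomial, one of them, say $\psi$, is nonzero. The support of the distribution $\hat\psi$ contains a point $\omega\ne0$, because $\psi$ is not a polynomial. Suppose that a finite measure $\kappa$ annihilates all $\psi(\lambda t+b)$ with $\lambda\neq0$. If the convolution of a finite measure and a bounded function is zero, then the Fourier transform of the measure vanishes on the support of the Fourier transform of the function. (Convolve with a Gaussian and apply \cite[Theorem 9.3]{Rud}.) Hence $\hat\kappa(\lambda\omega)=0$ for all $\lambda\ne0$. So $\kappa=0$, and the inclusion follows.

Next, each element of $T$ has a unique pair $(P,Q)$ of polynomials as in \eqref{eq:asym}. These pairs form a finite dimensional space $\Pi$, which is invariant under
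\[
(P,Q)\mapsto\big(P(\lambda t+b),\ \sgn(\lambda)\,Q(\lambda t+b)\big)\qquad(\lambda\ne0).
\]
Positive dilations separate the degrees. The reflection $t\mapsto-t$ separates $(t^j,0)$ from $(0,t^j)$. Translations then produce all lower degrees. So $\Pi$ is spanned by $(1,0)$, the pairs $(t^j,0)$ with $j\le\deg p$, and the pairs $(0,t^j)$ with $j\le\deg q$. By the first step, $\overline T$ contains every continuous function that has an asymptotic pair in $\Pi$.

Write $\mathcal M=\cN$ if $q\ne0$, and $\mathcal M=\cN_0$ otherwise. Compose with linear forms, and recall that $j$-th powers of linear forms span the homogeneous polynomials of degree $j$. We obtain
\[
S_\varphi\subseteq Z_\varphi+\mathcal M\subseteq\overline{S_\varphi}.
\]
An element of $Z_\varphi$ is a polynomial along every ray from the origin, so it is constant if it is bounded. Hence in a uniformly convergent sequence $z_k+g_k$, with $z_k\in Z_\varphi$ and $g_k\in\mathcal M$, the $z_k$ eventually differ only by constants. As $\mathcal M$ is closed and contains the constants, $Z_\varphi+\mathcal M$ is closed. For the same reason its bounded elements are those of $\mathcal M$, which proves the last claim.
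\end{proof}

For $\varphi(t)=\max(t,0)$ we have $p=q=t/2$. So $f$ is a uniform limit of shallow ReLU networks exactly when
\[
f(x)=a_0\cdot x+\sum_{i=1}^k c_i\,|a_i\cdot x|+g(x),
\]
with a finite sum and with $g$ satisfying Theorem \ref{thm:main}(ii). The softplus, GELU and SiLU activations have the same asymptotes, and therefore the same closure.

\section{Exact Errors}\label{sec:ex}

Formula \eqref{eq:distsplit} is convenient because the competitor $h$ need not be continuous. We use it to compute two families of distances. By Theorem \ref{thm:act}, these are the best errors of shallow networks for every activation with two different polynomial asymptotes.

\begin{prop}\label{prop:cdf}
Let $a_1,\dots,a_N\in\R^n$ be linearly independent. Let $\Phi:\Rb{}^N\to[0,1]$ be continuous, with $\Phi(\infty,\dots,\infty)=1$ and with $\Phi(y)=0$ whenever some $y_i=-\infty$. Then $f(x):=\Phi(a_1\cdot x,\dots,a_N\cdot x)$ satisfies
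\[
\dist(f,\cN)=\frac{N-1}{2N}.
\]
\end{prop}

\begin{proof}
Choose vectors $v_j$ with $a_i\cdot v_j=\delta_{ij}$, and consider the points $(\varepsilon_1v_1,\dots,\varepsilon_Nv_N;0)$ with $\varepsilon\in\{\pm1\}^N$. Let $\xi_+$ and $\xi_-$ be those with all signs positive and all signs negative. Let $\xi_i$ be the one with only $\varepsilon_i$ negative. On these points a split function $h$ is affine in $\varepsilon$, so
\[
(N-1)h(\xi_+)-\sum_{i=1}^Nh(\xi_i)+h(\xi_-)=0.
\]
For $f$ the same expression equals $N-1$. The absolute values of the coefficients add up to $2N$, which gives the lower bound.

For the upper bound, let $j(\xi)$ be the number of indices $i$ with $\xi(a_i)=+\infty$. This function satisfies the four-point condition, so it is split. Let $\xi=(\bu;w)$ and $V=\spn\bu$. The set $I$ of indices with $\xi(a_i)$ infinite depends only on $V$. Put $r=|I|$, and let $c\in[0,1]$ be the value of $\Phi$ at the point with coordinates $+\infty$ for $i\in I$ and $a_i\cdot w$ for $i\notin I$. Then $f(\xi)-j(\xi)/N$ belongs to the set
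\[
B(V,w):=\{-l/N\mid 0\le l<r\}\cup\{c-r/N\},
\]
where $l$ is an integer. This set has diameter at most $(N-1)/N$. Indeed, if $r=N$, then $c=1$. If $r<N$, then $|c-(r-l)/N|\le(N-1)/N$, because $1\le r-l\le N-1$.

Let $e(V,w)$ be the mean of the extreme elements of $B(V,w)$. It is determined by the values $\xi(a_i)$. So $h(\xi):=j(\xi)/N+e(V,w)$ is a well defined split function, and $|f-h|\le(N-1)/(2N)$.
\end{proof}

Proposition \ref{prop:cdf} covers a product of $N$ logistic neurons with linearly independent weight vectors. It also covers every continuous distribution function on $\R^N$: such a function has continuous marginals and therefore extends continuously to $\Rb{}^N$. With $\Phi(y)=(1+\sum_ie^{-y_i})^{-1}$ and $N=m-1$, it gives
\[
\dist\Big(\frac{e^{x_m}}{e^{x_1}+\dots+e^{x_m}},\ \cN\Big)=\frac{m-2}{2m-2}\qquad(m\ge2).
\]

Our second family consists of the functions with radial limits.

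\begin{prop}
Let $f$ be continuous, and suppose that $f(tu)\to\psi(u)$ as $t\to\infty$, uniformly for $|u|=1$. Then
\[
\dist(f,\cN)=\tfrac14\osc_{|u|=1}\big(\psi(u)+\psi(-u)\big).
\]
\end{prop}

\begin{proof}
Write $u(\xi):=u_{\R^n}(\xi)$. If $x_k\to\xi\in X\setminus\R^n$, then $|x_k|\to\infty$, and $x_k/|x_k|\to u(\xi)$ by the uniqueness in Lemma \ref{lem:X}(i). Since $\psi$ is continuous, Proposition \ref{prop:A} gives $f\in\cA$, with $f(\xi)=\psi(u(\xi))$ outside $\R^n$.

Complete two unit vectors $u$ and $u'$ to bases $\bu$ and $\bu'$ of $\R^n$ that begin with them. A split function satisfies $h(\bu;0)+h(-\bu;0)=h(\bu';0)+h(-\bu';0)$. For $f$ the two sides are $\psi(u)+\psi(-u)$ and $\psi(u')+\psi(-u')$. This gives the lower bound.

Let $\psi_{\rm e}$ and $\psi_{\rm o}$ be the even and odd parts of $\psi$, and put $c=\frac12(\max\psi_{\rm e}+\min\psi_{\rm e})$. Define $h=f$ on $\R^n$, and $h(\xi)=\psi_{\rm o}(u(\xi))+c$ elsewhere. This function is split: take $d(\{0\},v)=\psi_{\rm o}(v/|v|)$ for $v\ne0$ and $d=0$ otherwise, and take $e(\{0\},w)=f(w)$ and $e=c$ otherwise. Since $\sup_X|f-h|=\frac12\osc\psi_{\rm e}$, the upper bound follows.
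\end{proof}

For instance, $x_1/\sqrt{1+|x|^2}$ is a uniform limit of shallow networks on $\R^n$. For $n\ge2$ its square has distance $\frac12$ from them, so no shallow network approximates the square better than the constant $\frac12$ does.

\begin{thebibliography}{99}

\bibitem{BKP} G. Brightwell, C. Kenyon and H. Paugam-Moisy, Multilayer neural networks: one or two hidden layers? \emph{Advances in Neural Information Processing Systems} \textbf{9} (1996).

\bibitem{Cy} G. Cybenko, Approximation by superpositions of a sigmoidal function. \emph{Math. Control Signals Systems} \textbf{2} (1989), 303--314.

\bibitem{DST} M. Dud\'ik, R. E. Schapire and M. Telgarsky, Convex analysis at infinity: an introduction to astral space. arXiv:2205.03260.

\bibitem{Ho} K. Hornik, Approximation capabilities of multilayer feedforward networks. \emph{Neural Networks} \textbf{4} (1991), 251--257.

\bibitem{Ito} Y. Ito, Approximation of continuous functions on $\R^d$ by linear combinations of shifted rotations of a sigmoid function with and without scaling. \emph{Neural Networks} \textbf{5} (1992), 105--115.

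\bibitem{LLPS} M. Leshno, V. Ya. Lin, A. Pinkus and S. Schocken, Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. \emph{Neural Networks} \textbf{6} (1993), 861--867.

\bibitem{vN19} T. D. H. van Nuland, Quantization and the resolvent algebra. \emph{J. Funct. Anal.} \textbf{277} (2019), 2815--2838.

\bibitem{vN24} T. D. H. van Nuland, Noncompact uniform universal approximation. \emph{Neural Networks} \textbf{173} (2024), 106181.

\bibitem{Pi} A. Pinkus, \emph{Ridge Functions}. Cambridge University Press, 2015.

\bibitem{Ru} B. Rubin, Inversion and characterization of the hemispherical transform. \emph{J. Anal. Math.} \textbf{77} (1999), 105--128.

\bibitem{Rud} W. Rudin, \emph{Functional Analysis}, second edition. McGraw-Hill, 1991.

\end{thebibliography}

\end{document}
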